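\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\sem}[1]{\mathbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ops}{\mathbb{C}}
\newcommand{\foops}{\mathrm{FO_G}[\ops]}
\newcommand{\coef}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ext}{ext}
\renewcommand{\phi}{\varphi}

\title{A Short Proof for Aggregate Queries on Sparse Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toru\'nczyk proved that first-order queries with nested aggregation in
several commutative semirings can be answered efficiently on classes of
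bounded expansion, and that the answers to boolean-valued queries can be
enumerated with constant delay. We derive this theorem directly from low
treedepth colorings. The proof treats all semirings alike, uses no circuits
or dynamic data structures, and includes the quantifier elimination that the
original argument imports. It gives linear preprocessing and constant query
time for every commutative semiring, whereas the original theorem has
logarithmic factors except for rings and finite semirings.
\end{abstract}

\section{Introduction}

On a database from a class of bounded expansion, a fixed first-order sentence
can be evaluated in linear time~\cite{dkt}. Database queries, however, also
count, add and minimize, and they compare the results. The logic $\foops$ of
\emph{nested weighted queries}, introduced by Toru\'nczyk~\cite{tor},
expresses such aggregates as sums in commutative semirings. For instance, take
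a graph with edge costs $w$ in the semiring $(\N\cup\{\infty\},\min,+)$, where
$\sum$ is the minimum. The query
\[
 \phi(x,y)=E(x,y)\land\Bigl(\sum_{z,z'}
 [E(z,z')\land\neg E(x,z)\land\neg E(y,z')]\cdot w(z,z')\ <\ w(x,y)\Bigr)
\]
selects the edges $xy$ for which there is a cheaper edge $zz'$ such that
neither $xz$ nor $yz'$ is an edge.

The main result of~\cite{tor}, Theorem~26 there, concerns a fixed query of
this kind and an $n$-element database from a class of bounded expansion. After
preprocessing in time $O(n\log n)$, the value of the query at any tuple is
available in time $O(\log n)$, and the answers to a boolean-valued query can
be enumerated with constant delay. The preprocessing takes time $O(n)$ if each
semiring is a ring or is finite, and a query takes time $O(1)$ if this holds
for the output semiring.

We prove this theorem with the bounds $O(n)$ and $O(1)$ in all cases
(Theorem~\ref{thm:main}). The proof has three parts.

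\paragraph{{\normalfont(A)} Tree patterns.}
A low treedepth coloring turns a sum of products of atoms and negated atoms
into a sum over embeddings of small trees into large ones, with weights on
single nodes. This idea comes from~\cite{tor}. We carry it out in one lemma,
for all arities at once, without translating between classes of structures.

\paragraph{{\normalfont(B)} Products with a few factors left out.}
For distinct $a_1,a_2$, the value of
$\sum_{y,z}[a_1,a_2,y,z\text{ distinct}]\cdot g(y)\cdot h(z)$ is the
coefficient of $YZ$ in
\[
 \prod_{v\ne a_1,a_2}\bigl(1+g(v)Y+h(v)Z\bigr).
\]
The general case is no harder: fixing the free variables removes a bounded
number of factors from some products. We compute such a product in constant
time, without inverses, by arranging its factors in a cube and slicing the
cube in a direction that separates two of the missing factors.

\paragraph{{\normalfont(C)} Exchanging subtrees.}
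In an embedding of one tree into another, a subtree can be moved to any
unoccupied sibling that can accommodate it. Hence witnesses can always be
found among the first few candidates, which is quantifier elimination. For the
same reason only a few candidates lead to a dead end, so ordinary backtracking
has constant delay.

\paragraph{Summary and organization.}
The proof in~\cite{tor} imports quantifier elimination from~\cite{dkt} and
compiles queries into circuits with permanent gates through a chain of
reductions. It then gives three dynamic algorithms for permanents, for
arbitrary semirings, rings and finite semirings, and simulates free variables
by updates. A fourth algorithm, on iterators over the free semiring, provides
enumeration. Here (B) replaces the first three algorithms and the simulation,
and (C) replaces both the fourth algorithm and the imported theorem.

Parts (A)--(C) occupy Sections~\ref{sec:patterns}--\ref{sec:enum}, and
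Section~\ref{sec:nested} combines them by induction on the query. The circuit
theorem of~\cite{tor} is not needed, but it follows as a corollary. It is
marked~($\ast$) and proved in the appendix.

\paragraph{Background and related work.}
The closest work is~\cite{tor}. The use of colors, depth-first search and
shapes in Lemma~\ref{lem:patterns}, the recursion~\eqref{eq:rec}, and the
tabulation of guarded connectives are all taken from it. That paper also
remarks that constant query time is possible for some further semirings, such
as $(\N\cup\{\infty\},\min,+)$.

Quantifier elimination on classes of bounded expansion is due to
Dvo\v r\'ak, Kr\'al', and Thomas~\cite{dkt}, with further proofs
in~\cite{gk,ks,pst}. Constant-delay enumeration for first-order logic is due
to Kazana and Segoufin~\cite{ks}. Section~\ref{sec:enum} reproves both results.
The idea of recording a bounded number of candidate witnesses already appears
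in~\cite{dkt,ks,pst}. Recently, van Bergerem, Lange, and
Schweikardt~\cite{bls} and van Bergerem and Schweikardt~\cite{bs} obtained
constant query time and constant delay for a guarded counting logic on more
general classes, up to effectively nowhere dense ones. Their preprocessing is
almost linear, and their aggregates are integer counts.

Reading a permanent off a product of linear polynomials is classical; the
corresponding dynamic program over semirings appears in~\cite{bhkk}. Products
with one factor left out were computed without inverses by
Valiant~\cite{val}, and Kaski, Koivisto, and Korhonen~\cite{kkk} generalized
his construction. Kulikov, Mikhailin, Mokhov, and Podolskii~\cite{kmmp} give
linear-size circuits for a batch of such products specified in advance. For
two missing factors they too separate the factors and appeal to the case of
one. We need the online version, Lemma~\ref{lem:cube}, for which we know no
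earlier reference.

\section{Preliminaries}

\subsubsection*{Structures and logic}
Semirings are commutative, have a $0$ and a $1$, and satisfy $0\cdot s=0$. Let
$\ops$ be a collection of semirings, including the boolean semiring $\sem B$,
and of \emph{connectives}
$c\colon\sem S_1\times\dots\times\sem S_m\to\sem S$ between them. A
\emph{structure} has a finite nonempty domain $A$, finitely many functions
$A^r\to A$, and finitely many \emph{relations} $A^r\to\sem S$ with
$\sem S\in\ops$. Equality is one of the $\sem B$-valued relations.

The $\sem S$-valued formulas of $\foops$ are the following, with the evident
semantics:
\begin{itemize}
\item constants $s\in\sem S$, and \emph{atoms} $R(t_1,\dots,t_r)$, where $R$ is
 $\sem S$-valued and the $t_i$ are terms;
\item $\phi+\psi$, $\phi\cdot\psi$ and $\sum_x\phi$, for $\sem S$-valued
 $\phi$ and $\psi$;
\item $[\phi]_{\sem S}$ for $\sem B$-valued $\phi$, which is $1$ if $\phi$
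 holds and $0$ otherwise, and also $\neg\phi$ if $\sem S=\sem B$;
\item \emph{guarded connectives}
 $[R(x_1,\dots,x_r)]_{\sem S}\cdot c(\phi_1,\dots,\phi_m)$, where $c$ is as
 above, $\phi_i$ is $\sem S_i$-valued, $R$ is a $\sem B$-valued relation, and
 all free variables of the $\phi_i$ are among $x_1,\dots,x_r$.
\end{itemize}
In $\sem B$ we write $\lor,\land,\exists$ for $+,\cdot,\sum$, and we identify
$[\phi]_{\sem B}$ with $\phi$. The notation $\phi(\tup x)$ means that the set
$\tup x$ contains the free variables of $\phi$.

The \emph{Gaifman graph} of a structure joins two distinct elements if they
occur in a common tuple on which some relation is nonzero, or in a common
tuple $(\tup a,g(\tup a))$ for some function $g$.

We work on a unit-cost RAM. A semiring element fits in one cell, and semiring
operations and connectives take constant time. The input lists the values of
the functions and the nonzero values of the relations. The formula and the
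class of inputs are fixed. The words \emph{bounded}, \emph{constant} and
\emph{linear} hide factors depending only on them, and linear means $O(|A|)$.

\subsubsection*{Classes of bounded expansion}
A graph class has \emph{bounded expansion} if for every $r$ there is a bound
on the average degree of the graphs that arise from subgraphs of its members
by contracting disjoint connected subgraphs of radius at most $r$. A class of
structures has bounded expansion if its Gaifman graphs form such a class. A
graph has \emph{treedepth} at most $p$ if its vertices can be arranged in a
rooted forest with at most $p$ levels so that adjacent vertices are
\emph{comparable}, that is, one is an ancestor of the other. Every node counts
as its own ancestor.

Apart from textbook graph algorithms, we use only the following result of
Ne\v set\v ril and Ossona de Mendez.

\begin{proposition}[\cite{nom1,nom2}]\label{prop:colors}
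Fix $p\ge1$ and a graph class of bounded expansion. The vertices of a given
graph from the class can be colored in linear time, with a bounded number of
colors, so that any at most $p$ colors induce a subgraph of treedepth at
most~$p$.
\end{proposition}

In such a coloring, a path using at most $p$ colors has fewer than $2^p$
vertices. Indeed, in the forest one vertex of the path is an ancestor of all
the others; remove it and apply induction to the two remaining pieces.

\subsubsection*{Admissible expansions}
From now on the input is a structure $\A$ from a fixed class $\CCC$ of bounded
expansion, and $H$ is its Gaifman graph. Choose an element $o\in A$, name it
by a constant symbol, and let $G$ be $H$ with $o$ joined to all other
vertices. A tuple is a \emph{clique} if any two of its entries are equal or
adjacent in~$G$.

An expansion of $\A$ by boundedly many relations and functions is
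\emph{admissible} if its Gaifman graph is a subgraph of $G$. The results of
Sections~\ref{sec:patterns}--\ref{sec:enum} apply to formulas evaluated in any
admissible expansion. The graphs $H$ and $G$ never change.

By repeatedly deleting a vertex of minimum degree, we can order $H$ in linear
time so that each vertex has boundedly many earlier neighbors. Moving $o$ to
the front gives such an order for $G$. Each vertex is then the latest entry of
boundedly many cliques of any fixed length. So an admissible expansion has
linear size, and storing each tuple at its latest entry lets us look up
relations and functions in constant time.

\section{Tree patterns for weighted expressions}\label{sec:patterns}

A \emph{quantifier-free} formula is a boolean combination of $\sem B$-valued
atoms. An $\sem S$-valued formula is \emph{flat} if it is built by $+$,
$\cdot$ and $\sum$ from $\sem S$-valued atoms, constants, and brackets
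$[\alpha]_{\sem S}$ with $\alpha$ quantifier-free. In this section we express
flat formulas by tree embeddings.

An \emph{embedding} of rooted trees is an injective map that preserves the
root and the parent relation. We will often use the following fact, which is
immediate by induction on depth: \emph{a map preserving the root and the
parent relation is an embedding as soon as it sends distinct siblings to
distinct nodes}.

A \emph{pattern} over $\sem S$ with variables $\tup x$ consists of
\begin{itemize}
\item a rooted tree $F$ of bounded size, with a chosen node $u_x$ for each
 $x\in\tup x$;
\item a tree $T$ which is a subgraph of $G$ and is rooted at $o$;
\item a weight $w_u(v)\in\sem S$ for all $u\in F$ and $v\in T$.
\end{itemize}
The nodes $u_x$ need not be distinct. For an embedding $e\colon F\to T$, put
\[
 w(e)=\prod_{u\in F}w_u(e(u))\qquad\text{and}\qquad
 e(\tup x)=(e(u_x))_{x\in\tup x}.
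\]

\begin{lemma}\label{lem:patterns}
For every flat formula $f(\tup x)$ one can compute in linear time a bounded
list of patterns such that, for all $\tup a\in A^{\tup x}$,
\begin{equation}\label{eq:patterns}
 f(\tup a)=\sum_{\text{patterns}}\ \
 \sum_{\substack{\text{embeddings }e\\ e(\tup x)=\tup a}}w(e).
\end{equation}
\end{lemma}

\begin{proof}
We split $f$ into boundedly many summands in three steps, and then define the
weights.

\emph{Products.}
Replace each $[\alpha]$ by a sum with one summand for each truth assignment to
the atoms of $\alpha$ that satisfies $\alpha$, namely the product of the
brackets of the corresponding literals. The assignments exclude each other, so
this is correct in every semiring. After renaming bound variables and
distributing, $f$ is a sum of expressions $\sum_{\tup y}h_1\cdots h_m$, each
$h_i$ being a constant, an atom, or the bracket of a literal. Consider one
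such expression. Remove function symbols from the inside out: replace a term
$g(z_1,\dots,z_r)$ by a new summation variable $z$, and add the factor
$[R_g(z_1,\dots,z_r,z)]$, where $R_g$ is the graph of $g$.

Every factor now has only variables as arguments and can be evaluated in
constant time. Moreover, it takes one fixed \emph{default value} on all tuples
that are not cliques, namely $1$ for a negated atom and $0$ otherwise. Let
$\tup z$ consist of $\tup x$ and all summation variables.

\emph{Colors.}
Color $H$ by Proposition~\ref{prop:colors} with $p=\max(1,|\tup z|)$. Split
the expression according to the colors of the variables in $\tup z$, adding
unary factors that test these colors. Consider one choice of colors, and let
$V$ consist of $o$ and all vertices with a chosen color. Only tuples in
$V^{\tup z}$ contribute. Let $T$ be a depth-first search tree of the connected
graph $G[V]$, started at $o$. As in any depth-first search tree, nodes of $T$
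that are adjacent in $G$ are comparable. A branch of $T$ with $o$ removed is a
path in $H$ using at most $p$ colors, so $T$ has depth less than $2^p$.

\emph{Shapes.}
A \emph{shape} is a rooted tree $F$ of depth less than $2^p$ with chosen nodes
$(u_z)_{z\in\tup z}$, in which every non-root node is an ancestor of some
$u_z$. Shapes have bounded size; keep one from each isomorphism class. Every
$\tup b\in V^{\tup z}$ equals $e(\tup z)$ for exactly one shape $F$ and
embedding $e\colon F\to T$. Indeed, $F$ must be the shape formed by $o$ and
the ancestors of the entries of $\tup b$, and $e$ is found by walking up from
these entries. So we may split the expression according to $F$, and sum over
embeddings in place of tuples.

\emph{Weights.}
Fix $F$, and let $\pi$ be the parent function of $T$, with $\pi(o)=o$. To each
factor $h(z_1,\dots,z_r)$ we associate a node of $F$ and a function on $T$.
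\begin{itemize}
\item Suppose two of $u_{z_1},\dots,u_{z_r}$ are incomparable. Their images
 under any embedding are incomparable, hence distinct and nonadjacent, so $h$
 always takes its default value. Associate this constant function with the
 root.
\item Otherwise let $u$ be the deepest of these nodes, or the root if $r=0$,
 and let $d_i$ be the distance from $u$ to its ancestor $u_{z_i}$. Associate
 with $u$ the function $v\mapsto h(\pi^{d_1}(v),\dots,\pi^{d_r}(v))$. Its value
 at $e(u)$ is the value of the factor at $e(\tup z)$.
\end{itemize}
Let $w_u$ be the product of the functions associated with $u$. It can be
tabulated in linear time, and $w(e)$ is the product of all factors at
$e(\tup z)$. This gives~\eqref{eq:patterns}.
\end{proof}

\section{Weighted query evaluation}\label{sec:eval}

\begin{theorem}\label{thm:eval}
Let $f(\tup x)$ be a flat formula over any semiring. After linear
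preprocessing, $f(\tup a)$ can be computed in constant time for any given
$\tup a\in A^{\tup x}$.
\end{theorem}

We first solve a problem about a single product, and then apply the solution
to the children of each node of a tree.

\subsubsection*{Products with omitted factors}

\begin{lemma}\label{lem:cube}
Fix $k\ge1$ and a commutative monoid with constant-time multiplication.
Elements $q_1,\dots,q_N$ can be preprocessed in time $O_k(N+1)$ so that
$\prod_{i\notin B}q_i$ can be computed in time $O_k(1)$ for any given set $B$
of at most $k$ indices.
\end{lemma}

\begin{proof}
Pad the sequence with $1$'s to length $m^{k+1}$, where
$m=\lceil N^{1/(k+1)}\rceil$. This multiplies its length by at most $2^{k+1}$.
Index it by the cube $[m]^{k+1}$, where $[m]=\{1,\dots,m\}$. We show by
induction on $k$ that preprocessing time $O_k(m^{k+1})$ suffices.

Store the products of all prefixes and all suffixes of the sequence. They
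answer the queries with $|B|\le1$, which settles the case $k=1$.

Let $k\ge2$. Each of the $k+1$ coordinates cuts the cube into $m$
\emph{slices}, which are copies of $[m]^k$. For each coordinate do the
following.
\begin{itemize}
\item Preprocess each of the $m$ slices for $k-1$ omissions, in time
 $O_k(m^k)$ per slice.
\item For each $(j_1,\dots,j_k)\in[m]^k$, tabulate the product of all slices
 other than those numbered $j_1,\dots,j_k$. Given the products of the
 individual slices, this takes time $O_k(m)$ per entry.
\end{itemize}
The total time is $O_k(m^{k+1})$.

Given $B$ with $|B|\ge2$, choose a coordinate in which two of its points
differ. In this direction $B$ meets at most $k$ slices, each in at most $k-1$
points. Query these slices recursively, and multiply the results by the table
entry for the remaining slices.
\end{proof}

\subsubsection*{Sums over embeddings}
Fix a pattern. Write $\ch(u)$ for the set of children of a node $u$, and $F_u$
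and $T_v$ for the subtrees rooted at $u\in F$ and $v\in T$. Let $W(u,v)$ be the
total weight of the embeddings $F_u\to T_v$, each weight being the product over
the nodes of $F_u$.

A \emph{partial embedding} is an embedding $e\colon U\to T$, where
$U\subseteq F$ contains the root and is closed under taking parents. Let
$\ext(e)$ be the total weight of the embeddings $F\to T$ that extend $e$.

\begin{lemma}\label{lem:ext}
In linear time one can compute all values $W(u,v)$, as well as a data
structure that returns $\ext(e)$ in constant time for any partial embedding
$e$.
\end{lemma}

\begin{proof}
Consider polynomials over $\sem S$ in commuting indeterminates $X_u$, for
$u\in F$, subject to $X_u^2=0$. Each has $2^{|F|}$ coefficients, so they form a
commutative monoid with constant-time multiplication. For $K\subseteq F$, let
$\coef{K}q$ be the coefficient of $\prod_{u\in K}X_u$ in $q$. For $v\in T$ put
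\[
 q_v=1+\sum_{u\in F}W(u,v)\,X_u .
\]
For any set $D$ of nodes of $T$, expanding the product gives
\begin{equation}\label{eq:perm}
 \coef{K}\prod_{v\in D}q_v
 =\sum_{\substack{g\colon K\to D\\ \text{injective}}}\ \prod_{u\in K}W(u,g(u)).
\end{equation}
An embedding $F_u\to T_v$ consists of an injection $\ch(u)\to\ch(v)$ and of
independent embeddings of the corresponding subtrees. Hence
\begin{equation}\label{eq:rec}
 W(u,v)=w_u(v)\cdot\coef{\ch(u)}\prod_{v'\in\ch(v)}q_{v'} .
\end{equation}
This computes all $W(u,v)$ and $q_v$ from the leaves of $T$ upwards, in time
$O(1+|\ch(v)|)$ at the node $v$. Within the same time, apply
Lemma~\ref{lem:cube} with $k=|F|$ to the sequence $(q_{v'})_{v'\in\ch(v)}$.

To extend $e\colon U\to T$, we choose for each $u\in U$, independently, an
injection of $\ch(u)\setminus U$ into the unoccupied children of $e(u)$, and
then embed the corresponding subtrees. Hence
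\[
 \ext(e)=\prod_{u\in U}\Bigl(w_u(e(u))\cdot
 \coef{\ch(u)\setminus U}\prod_{v\in\ch(e(u))\setminus e(U)}q_v\Bigr).
\]
Each inner product omits at most $|F|$ children of $e(u)$, so it is available
in constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Apply Lemma~\ref{lem:ext} to each pattern given by Lemma~\ref{lem:patterns}.
In a pattern, let $U_{\tup x}$ consist of the root and the ancestors of the
nodes $u_x$ with $x\in\tup x$. At most one partial embedding
$e\colon U_{\tup x}\to T$ satisfies $e(\tup x)=\tup a$. Walking up from the
entries of $\tup a$, we find it, or see that there is none, in constant time.
The pattern contributes $\ext(e)$ to~\eqref{eq:patterns} in the first case, and
$0$ in the second.
\end{proof}

\section{Quantifier elimination and query enumeration}\label{sec:enum}

We turn to the boolean semiring. An enumeration has \emph{constant delay} if it
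lists the answers without repetition and spends constant time before the first
answer, between consecutive answers, and after the last one.

\begin{theorem}\label{thm:bool}
Let $\phi(\tup x)$ be a flat $\sem B$-valued formula.
\begin{enumerate}
\item[(a)] There is a quantifier-free formula $\phi'(\tup x)$, depending only
 on $\phi$ and $\CCC$, which is equivalent to $\phi$ in a further admissible
 expansion that is computable in linear time.
\item[(b)] After linear preprocessing, the tuples satisfying $\phi$ can be
 enumerated with constant delay.
\end{enumerate}
\end{theorem}

Consider a pattern over $\sem B$, and call an embedding \emph{valid} if its
weight is true. For $u\in F$ and $v\in T$, let $L_u(v)$ be the list of those
children $v'$ of $v$ for which $W(u,v')$ is true. By Lemma~\ref{lem:ext}, all
these lists can be computed in linear time. Write $u^-$ for the parent of a
non-root node $u$. Both parts of the theorem rest on the next observation.

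\begin{lemma}\label{lem:exchange}
Let $e\colon F\to T$ be a valid embedding and $u$ a non-root node. Then $e(u)$
occurs in $L_u(e(u^-))$. If an entry $v$ of this list is not the image of
another child of $u^-$, then some valid embedding maps $u$ to $v$ and agrees
with $e$ outside $F_u$.
\end{lemma}

\begin{proof}
The restriction of $e$ to $F_u$ shows that $W(u,e(u))$ is true. For the second
claim, replace this restriction by a valid embedding $F_u\to T_v$. The new map
preserves the root and the parent relation, keeps siblings distinct, and has
all its weights true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bool}(a)]
As $\phi$ is flat, it can be written as $\exists\tup y\,\alpha(\tup x,\tup y)$
with $\alpha$ quantifier-free. Apply Lemma~\ref{lem:patterns} to
$\alpha(\tup x,\tup y)$, and let $k$ be a bound on the sizes of the trees $F$.
For each pattern, add the following unary functions to the structure: the
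parent function of $T$ and, for all $u\in F$ and $i\le k$, the function sending
$v$ to the $i$th entry of $L_u(v)$. Where such a function is undefined, let it
fix its argument. Since $T$ is a subgraph of $G$, the expansion is admissible.
The number of new functions is bounded, and padding with identity functions
makes it independent of the input.

Let $\Theta$ be the finite set of terms obtained by applying at most $2k$ new
function symbols to $o$ or to a variable in $\tup x$. Put
\[
 \phi'(\tup x)=\bigvee_{\tup t\in\Theta^{\tup y}}\alpha(\tup x,\tup t).
\]
Clearly $\phi'$ implies $\phi$. Conversely, suppose $\phi(\tup a)$ holds.
By~\eqref{eq:patterns}, some pattern has a valid embedding $e$ with
$e(\tup x)=\tup a$. The image of each node of $U_{\tup x}$ is $o$ or is reached
from an entry of $\tup a$ in at most $k$ parent steps.

Go through the nodes $u\notin U_{\tup x}$, parents before children. Using
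Lemma~\ref{lem:exchange}, modify $e$ so that it maps $u$ to the first entry of
$L_u(e(u^-))$ that is not the image of another child of $u^-$. Such an entry
exists, as $e(u)$ is one, and it is among the first $k$ entries. The
modification affects only $F_u$, which contains no node of $U_{\tup x}$ and no
node treated earlier.

In the end $e$ is still valid, $e(\tup x)=\tup a$, and for each
$u\notin U_{\tup x}$ one of the new functions sends $e(u^-)$ to $e(u)$. So
every $e(u)$ is the value at $\tup a$ of a term in $\Theta$.
By~\eqref{eq:patterns}, $\alpha(\tup a,e(\tup y))$ holds, and hence so does
$\phi'(\tup a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bool}(b)]
By (a) we may assume that $\phi$ is quantifier-free. Apply
Lemma~\ref{lem:patterns} to $[\phi]_{\N}$, over the semiring $(\N,+,\cdot)$. The
left side of~\eqref{eq:patterns} is $0$ or $1$. Therefore $e\mapsto e(\tup x)$
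is a bijection from the embeddings of nonzero weight, taken over all patterns,
to the answers to $\phi$. Replace nonzero weights by true and zero weights by
false. It remains to enumerate the valid embeddings of one pattern.

List the nodes of $F$ as $u_1,\dots,u_k$, parents before children. Call a
partial embedding $e$ \emph{live} if $\ext(e)$ is true; Lemma~\ref{lem:ext}
tests this in constant time. If the map $u_1\mapsto o$ is not live, there is
nothing to output. Otherwise we backtrack from it. Given a live $e$ defined on
$u_1,\dots,u_{i-1}$, scan the list $L_{u_i}(e(u_i^-))$, and recurse on each
entry $v$ for which adding $u_i\mapsto v$ gives a live partial embedding. By
the first claim of Lemma~\ref{lem:exchange}, this reaches every valid
embedding, and it does so once.

Each scan rejects fewer than $k$ entries. Indeed, let $e^*$ be a valid
embedding extending $e$. Since $F_{u_i}$ avoids $u_1,\dots,u_{i-1}$,
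Lemma~\ref{lem:exchange} shows that only the $e^*$-images of the other children
of $u_i^-$ can be rejected. So a scan finds its next accepted entry, or ends,
in constant time. The recursion has depth at most $k$ and every call produces
an output, so the delay is constant.
\end{proof}

\section{Nested weighted query evaluation}\label{sec:nested}

We can now prove the main theorem, which contains~\cite[Theorem~26]{tor}.

\begin{theorem}\label{thm:main}
Let $\ops$ consist of commutative semirings and connectives whose operations
take constant time. Fix a formula $\phi(\tup x)\in\foops$ and a class $\CCC$ of
structures of bounded expansion. Given $\A\in\CCC$, one can compute in time
$O_{\phi,\CCC}(|A|)$ a data structure which returns $\phi(\tup a)$ in time
$O_{\phi,\CCC}(1)$ for any given $\tup a\in A^{\tup x}$. If $\phi$ is
$\sem B$-valued, the data structure also enumerates the tuples satisfying
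$\phi$ with constant delay.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:eval} and~\ref{thm:bool}(b), it suffices to find a flat
formula, depending only on $\phi$ and $\CCC$, which is equivalent to $\phi$ in
an admissible expansion computable in linear time. We use induction on $\phi$.

Atoms and constants are flat. In every other case, first make the immediate
subformulas flat, using disjoint sets of new symbols. The union of the
resulting expansions is admissible.
\begin{itemize}
\item If the outermost operation is $+$, $\cdot$ or $\sum$, the formula is now
 flat.
\item If $\phi$ is $\neg\psi$ or $[\psi]_{\sem S}$, make $\psi$ quantifier-free
 by Theorem~\ref{thm:bool}(a). Then $\phi$ is flat.
\item Let $\phi$ be $[R(x_1,\dots,x_r)]_{\sem S}\cdot c(\phi_1,\dots,\phi_m)$.
 The assignments to $x_1,\dots,x_r$ that satisfy the guard can be listed in
 linear time. By Theorem~\ref{thm:eval} applied to the $\phi_i$, we can
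 evaluate $\phi$ at each of them in constant time. Store the results in a new
 relation $R'$, which is $0$ on all other tuples, and replace $\phi$ by the
 atom $R'(x_1,\dots,x_r)$. As $R'$ vanishes outside $R$, the expansion is
 admissible.\qedhere
\end{itemize}
\end{proof}

We also recover the circuit theorem~\cite[Theorem~6]{tor}. In its setting the
relations of $\A$ are boolean, and there are additional \emph{weight symbols},
to be interpreted in one semiring. A weight of arity $r\ge2$ must vanish on
tuples that belong to no $r$-ary relation of $\A$. A \emph{weighted expression}
is built by $+$, $\cdot$ and $\sum$ from weight atoms, constants, and brackets
of first-order formulas. The circuits have input, constant, addition and binary
multiplication gates. They also have \emph{permanent gates}, which map a matrix
$M$ with rows $K$ and columns $D$ to $\sum_g\prod_{u\in K}M(u,g(u))$, the sum
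ranging over the injections $g\colon K\to D$.

\begin{corollary}[$\ast$]\label{cor:circuits}
Fix a weighted expression $f$ without free variables and a class $\CCC$ of
bounded expansion. Given $\A\in\CCC$, one can construct in linear time a
circuit which takes the weights as inputs and outputs the value of $f$, in
every semiring containing the constants of $f$. Its depth, its fan-out and the
number of rows of its permanent gates are bounded.
\end{corollary}

\section{Conclusion}

Once a query is written in terms of tree patterns, evaluation needs only
products with a few omitted factors, and negation and enumeration need only the
exchange of subtrees. Neither argument uses subtraction or finiteness of the
semirings, which is why the case distinction of~\cite{tor} and its logarithmic
factors disappear together. Theorem~\ref{thm:main} is static, like the theorem
it strengthens. We have not treated the separate results of~\cite{tor} on
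updates and provenance; in particular, the tables of Lemma~\ref{lem:cube} are
not designed to be updated.

\appendix
\section{Proof of Corollary~\ref{cor:circuits}}

\begin{proof}
Make each first-order formula inside a bracket flat, as in the proof of
Theorem~\ref{thm:main}, and then quantifier-free, by
Theorem~\ref{thm:bool}(a). This does not involve the weights, and it makes $f$
flat.

The construction in Lemma~\ref{lem:patterns} never inspects the value of a
weight, and it is the same in every semiring. It presents each $w_u(v)$ as a
product of boundedly many constants and inputs, where a weight that is required
to vanish counts as the constant $0$. If the weight of a tuple $\tup a$ occurs
in this product, then either $v$ is an entry of $\tup a$, or $\tup a$ is empty
and $u$ is the root.

For each pattern and all $u\in F$ and $v\in T$ of equal depth, create a gate
for $W(u,v)$. By~\eqref{eq:perm} and~\eqref{eq:rec}, it is the product of
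$w_u(v)$ and the permanent of the matrix
$(W(u',v'))_{u'\in\ch(u),\,v'\in\ch(v)}$. A permanent without entries is a
constant, and each use of a constant gets its own gate.
By~\eqref{eq:patterns}, the output is the sum over all patterns of the gates
$W(u,o)$ with $u$ the root of $F$.

The construction takes time $O(1+|\ch(v)|)$ for each node $v$, hence linear
time in total. The depth and the number of rows are bounded because the trees
$F$ have bounded size. Each gate $W(u,v)$ feeds exactly one gate. Finally, the
weight of $\tup a$ is used only when $v$ is $o$ or an entry of $\tup a$, so the
inputs have bounded fan-out as well.
\end{proof}

\end{document}
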